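\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\Op}{O_{\mathrm p}}
\newcommand{\Normal}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent #1}

\title[Phase transition for general kernels]{Critical and barely supercritical limits for inhomogeneous random graphs with general kernels}
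\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the fluctuations of the largest components of an
inhomogeneous random graph while its giant emerges. The kernel may be
any irreducible square integrable function on any probability space,
provided its Perron eigenfunction has a finite third moment or a power
tail of index $p\in(2,3)$. In the critical window, component sizes
converge to the excursion lengths of an Aldous--Limic process, and
surpluses and sampled distances have the same limits as in a rank one
graph. Throughout the barely supercritical phase, the type measure of
the giant is asymptotically Gaussian, with an explicit covariance of
rank one. Both results follow from theorems on deterministic matrices
with a spectral gap, which need not converge to a kernel. The proof
rests on an energy inequality for an exploration that processes all
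active vertices simultaneously.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $A=(a_{ij})$ be a symmetric nonnegative $n\times n$ matrix with zero
diagonal. The random graph $G_n=G(A)$ on $[n]=\{1,\ldots,n\}$ has
independent edges, with
\begin{equation}
 \Pp(i\hbox{ and }j\hbox{ are adjacent})=1-e^{-a_{ij}}.
 \label{eq:model}
\end{equation}
The main example is the model of Bollob\'as, Janson, and Riordan
\cite{BJR}, in which $a_{ij}=\kappa(X_i,X_j)/n$ for a kernel $\kappa$ and
vertex types $X_1,\ldots,X_n$. Write $\cC_1,\cC_2,\ldots$ for the
components in decreasing order of size. In that model a giant component
appears when the norm of the branching operator passes through one. We
study the components when the largest eigenvalue $\lambda=1+\eps$ of $A$
tends to one.

For the Erd\H{o}s--R\'enyi graph, two theorems describe the emergence of
the giant. If $\eps n^{1/3}$ converges, the rescaled component sizes
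converge to excursion lengths of a Brownian motion with parabolic drift
(Aldous \cite{Aldous}); the components also converge as metric spaces
\cite{ABG,ABGM}. If $\eps\to0$ and $\eps n^{1/3}\to\infty$, then
$|\cC_1|$ is asymptotically normal with variance $2n/\eps$ (Pittel and
Wormald \cite{PW}; see also \cite{BR,CLL}).

For a fixed supercritical kernel, Gaussian limits are known for finitely
many types \cite{Neal,BBS} and for rank one \cite{ClancyPoisson}. Ma and
Sun \cite{MaSun} obtain infinite dimensional limits of the type measure
for bounded kernels on countable spaces and smooth kernels on closed
manifolds. They invert the linearized branching equation, and the norm
of this inverse diverges at the phase transition. In the barely
supercritical phase, Riordan \cite{Riordan} proves asymptotic normality
for the configuration model with bounded degrees. The question is raised
for general degrees by van der Hofstad, Janson, and Luczak
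\cite[Section~2.6]{HJL}, and for rank one kernels by Clancy
\cite{ClancyPoisson}.

Inside the window, rank one kernels are well understood. Aldous and Limic
\cite{AL} identify the limits of the component masses; see also
\cite{BHL10,Turova} for weights with a third moment and \cite{BHL12} for
power laws. Metric limits with heavy tails are proved in \cite{BHS,BDW}.
Multiplicative graphs with several blocks are studied in
\cite{ClancyRank2,CKL}. Without a product structure, the limits known to
us are Brownian. Finite types are treated in \cite{BBSW}. Baslingker,
Bhamidi, Broutin, Sen, and Wang \cite{BBBSW} treat weighted graphs
converging to an $L^3$ graphon under further regularity conditions, and
they anticipate different limits in other regimes. Hu and Sun
\cite{HuSun} use enumeration for a class of continuous kernels on compact
spaces.

We prove both the critical and the Gaussian limit for general kernels,
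including heavy tailed kernels of infinite rank. Near the transition, the
limit laws depend on $A$ only through $\lambda$ and the unit Perron
vector $\psi$. The critical window has width $\|\psi\|_3^2$.
Theorems~\ref{thm:window} and~\ref{thm:distances} give the limits of
sizes, types, surpluses, and distances in this window.
Theorem~\ref{thm:clt} gives Gaussian fluctuations as soon as
$\eps/\|\psi\|_3^2\to\infty$, under a Lindeberg condition on $\psi$. For
independent types we need no continuity, boundedness, or positivity of
the kernel, and the Brownian limit requires a third moment of the
eigenfunction only.

The exploration uses the exponential thresholds of Sellke \cite{Sellke};
in rank one it is essentially the walk of Limic \cite{Limic}. Weighting an
exploration by the Perron vector is also the method of \cite{CMW}. Our
main new estimate is Proposition~\ref{prop:reduction}. When all active
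vertices are processed at once, the spectral gap makes the dynamics
orthogonal to $\psi$ dissipative, so the exploration follows a rank one
walk even when single vertices cause macroscopic jumps. The Gaussian
limit then comes from linearizing a mass balance equation, as in
\cite{MaSun}. For distances we merge the clusters of a slightly thinner
graph, as in \cite{BBSW,BBBSW}, and measure a path by counting random
marks on it, in the spirit of \cite{AP}. No estimate of distances inside
those clusters is needed.

Two limitations should be stated. Distances converge in the sense of
sampled arrays, which is weaker than the Gromov--Hausdorff--Prokhorov
convergence obtained in \cite{BBBSW} under the hypotheses of that paper.
Kernels outside $L^2$, such as rank one kernels with weights of infinite
variance, are not covered.

\subsection{Notation}\label{sec:notation}

\paragraph{Probability and convergence.}
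Limits refer to $n\to\infty$, and dependence on $n$ is usually
suppressed. We write $\Rightarrow$ for convergence in law. The statement
``$U(t)=\op(a(t))$ uniformly'' means that $\sup_t|U(t)|/a(t)\to0$ in
probability, and similarly for $\Op$. Constants $C$ do not depend on $n$.

\paragraph{Vectors and matrices.}
The Euclidean and operator norms are denoted by $\|\cdot\|$, and the
$\ell^k$ norm by $\|\cdot\|_k$. Products, minima, and functions of
vectors are taken entry by entry, and $f(S)=\sum_{i\in S}f_i$ for
$S\subset[n]$. The eigenvalues of $A$ are
$\lambda=1+\eps\ge\lambda_2\ge\cdots$. We take $\psi\ge0$ with
$A\psi=\lambda\psi$ and $\|\psi\|=1$, and let $P$ be the orthogonal
projection onto $\psi^\perp$. Put
\[
 b_i=\sum_ja_{ij}^2,\qquad F(x)=x-1+e^{-x}.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}
 \lambda^2\psi_i^2\le b_i,\qquad
 \|Ax\|\le b(S)^{1/2}\|x\|\quad\hbox{if $x$ is supported on $S$}.
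 \label{eq:rows}
\end{equation}

\paragraph{Point measures.}
For a complete separable metric space $E$, let $\mathcal M(E)$ be the set
of point measures on $(0,\infty)\times E$ with finitely many atoms in
$(\eta,\infty)\times E$ for every $\eta>0$. Two such measures are within
distance $\eta$ if some partial matching of their atoms moves both
coordinates by at most $\eta$ and omits only atoms with first coordinate
at most $\eta$. This makes $\mathcal M(E)$ complete and separable.

\subsection*{Outline}
The results are stated in Section~\ref{sec:results}.
Section~\ref{sec:exploration} constructs the exploration and compares it
with a rank one walk. Sections~\ref{sec:window} and~\ref{sec:super} treat
the critical window and the barely supercritical phase.
Section~\ref{sec:iid} verifies the hypotheses for independent types.

\section{Model and main results}\label{sec:results}

In the three theorems the matrices are deterministic and satisfy the
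following condition.

\begin{assumption}[Spectral gap]\label{ass:gap}
We have $\lambda\to1$, and $\lambda_2\le1-\gamma$ for a fixed
$\gamma\in(0,1)$ and all large $n$.
\end{assumption}

The gap is one sided, so bipartite graphs are allowed.

\subsection{The critical window}

Label the vertices so that $\psi_1\ge\psi_2\ge\cdots$, and put
$\sigma=\|\psi\|_3$.

\begin{assumption}[Critical window]\label{ass:window}
We have
\begin{equation}
 \sum_ib_i^{3/2}\to0,\qquad \liminf_n n^{-1/2}\|\psi\|_1>0.
 \label{eq:spread}
\end{equation}
Moreover, $\eps/\sigma^2\to\alpha\in\R$ and $\psi_j/\sigma\to c_j$ for
every $j$. With $\beta=1-\sum_jc_j^3$, either $\beta>0$ or
$\sum_jc_j^2=\infty$.
\end{assumption}

The last condition is the one that defines the parameter set in
\cite{AL}. Let $B$ be a standard Brownian motion and let $\xi_j$ be unit
exponential variables, all independent. The Aldous--Limic process is
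\begin{equation}
 W(u)=\sqrt\beta\,B(u)+\alpha u-\tfrac12\beta u^2
      +\sum_jc_j\bigl(\ind_{\{\xi_j\le c_ju\}}-c_ju\bigr).
 \label{eq:W}
\end{equation}
The lengths $\zeta_1\ge\zeta_2\ge\cdots$ of its excursions above
$\underline W(u)=\inf_{s\le u}W(s)$ are square summable \cite{AL}. Given
$W$, let $N_1,N_2,\ldots$ be independent Poisson variables, the mean of
$N_k$ being the integral of $W-\underline W$ over the $k$th excursion.
For a component $\cC$, write
$\mathfrak m(\cC)=\sigma|\cC|/\|\psi\|_1$, and let $\mathfrak s(\cC)$ be
its number of edges minus $|\cC|-1$.

\begin{theorem}[Sizes, surpluses, and types]\label{thm:window}
Under Assumptions~\ref{ass:gap} and~\ref{ass:window},
\begin{equation}
 (\mathfrak m(\cC_k))_k\Rightarrow(\zeta_k)_k\quad\hbox{in }\ell^2,\qquad
 \sum_{\cC}\delta_{(\mathfrak m(\cC),\mathfrak s(\cC))}
 \Rightarrow\sum_k\delta_{(\zeta_k,N_k)}\quad\hbox{in }\mathcal M(\mathbb Z).
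 \label{eq:window-limit}
\end{equation}
For every deterministic sequence of vectors $f$ with $\|f\|\le1$,
\begin{equation}
 \sigma^2\sum_{\cC}\bigl\{f(\cC)-\ip f\psi\psi(\cC)\bigr\}^2=\op(1).
 \label{eq:window-types}
\end{equation}
\end{theorem}

Fix $\ell\ge2$. Sample $\ell$ independent uniform vertices in each
component $\cC$, and let $\mathfrak d(\cC)$ be the array of their graph
distances multiplied by $\sigma^2$.

\begin{theorem}[Universality of distances]\label{thm:distances}
Under Assumptions~\ref{ass:gap} and~\ref{ass:window}, the measures
$\Xi_n=\sum_{\cC}\delta_{(\mathfrak m(\cC),\mathfrak d(\cC))}$ converge in
law in $\mathcal M([0,\infty)^{\ell\times\ell})$. The limit depends only
on $\alpha$, $(c_j)$, and $\ell$.
\end{theorem}

The matrix $(\lambda\psi_i\psi_j\ind_{\{i\ne j\}})$ satisfies the
assumptions with the same parameters, since deleting the diagonal changes
its Perron value and vector by $O(\sigma^3)$. Thus $G(A)$ has the same
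limit as the rank one graph with weights $\psi$. For $c=0$ this limit is
obtained by sampling from the continuum random graph of \cite{ABG,ABGM}.

\subsection{The barely supercritical phase}

Let $0<\eps<1$, and let $\rho$ be the maximal solution of
$\rho=1-e^{-A\rho}$. It is the survival vector of the Poisson branching
process with mean matrix $A$. The function
$\Gamma(t)=t^{-1}\sum_i\psi_iF(t\psi_i)$ increases from $0$ to $1$.
Define $\theta$, $v$, and $\eps_*$ by
\begin{equation}
 \Gamma(\theta)=\eps,\qquad
 v=\sum_i\psi_i^2e^{-\theta\psi_i}(1-e^{-\theta\psi_i}),\qquad
 \eps_*=\sum_i\psi_i^2(1-e^{-\theta\psi_i})-\eps.
 \label{eq:theta}
\end{equation}

\begin{assumption}[Barely supercritical phase]\label{ass:super}
We have $\eps/\|\psi\|_3^2\to+\infty$, and
\begin{gather}
 \lim_{R\to\infty}\limsup_n\sum_{i:\,nb_i>R}b_i=0,
 \label{eq:UI}\\
 \lim_{R\to\infty}\limsup_n\frac1\eps\sum_{i:\,\theta\psi_i>R}\psi_i^2=0.
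 \label{eq:Lindeberg}
\end{gather}
\end{assumption}

Condition \eqref{eq:UI} implies \eqref{eq:spread}. Indeed, it gives
$\sum_ib_i=O(1)$ and $\max_ib_i\to0$, and by \eqref{eq:rows} at least
half of $\sum_i\psi_i^2$ comes from entries that are $O(n^{-1/2})$.

\begin{theorem}[Gaussian limit for the emerging giant]\label{thm:clt}
Under Assumptions~\ref{ass:gap} and~\ref{ass:super}, we have
$v\asymp\eps_*\asymp\eps$,
\[
 |\cC_1|=(1+\op(1))\,\theta\|\psi\|_1,\qquad
 |\cC_2|=\Op(\sqrt{n/\eps})=\op(|\cC_1|).
\]
There are random variables $Z_n\Rightarrow\Normal(0,1)$ such that, for
every deterministic sequence of vectors $f$ with $\|f\|\le1$,
\begin{equation}
 f(\cC_1)-\ip f\rho=\frac{\sqrt v}{\eps_*}\bigl\{\ip f\psi Z_n+\op(1)\bigr\}.
 \label{eq:clt}
\end{equation}
In particular,
$\eps_*(|\cC_1|-\sum_i\rho_i)/(\sqrt v\,\|\psi\|_1)\Rightarrow\Normal(0,1)$.
\end{theorem}

\begin{example}[Bounded kernels]
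Suppose that Assumption~\ref{ass:gap} holds and $\max a_{ij}=O(1/n)$.
Then \eqref{eq:UI} holds, $\|\psi\|_\infty=O(n^{-1/2})$, and
$\|\psi\|_3^2\asymp n^{-1/3}$, so the limit in the window has $c=0$. If
$\eps n^{1/3}\to\infty$, Lemma~\ref{lem:scales} below shows that
$\theta\|\psi\|_\infty=O(\eps)$; this bound does not use
\eqref{eq:Lindeberg}. Hence \eqref{eq:Lindeberg} holds, $v\sim2\eps$, and
$\eps_*\sim\eps$. The size of the giant is asymptotically normal with
variance $2\|\psi\|_1^2/\eps$.
\end{example}

\subsection{Square integrable kernels}\label{sec:kernels}

Let $(\mathcal S,\mu)$ be a probability space, and let
$\kappa\in L^2(\mu\times\mu)$ be symmetric and nonnegative. Suppose that
$\kappa$ is irreducible, that is, it does not vanish almost everywhere on
any $S\times S^c$ with $0<\mu(S)<1$. Suppose also that its integral
operator $T_\kappa$ has norm one on $L^2(\mu)$. Then one is a simple
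eigenvalue, with an eigenfunction $\phi>0$ \cite[Lemma~5.15]{BJR}, which
we normalize by $\int\phi^2\,\dd\mu=1$. We consider two cases:
\begin{itemize}
\item[(I)] $\int\phi^3\,\dd\mu<\infty$, and then we put $p=3$;
\item[(II)] $\mu(\phi>x)\sim(a/x)^p$ as $x\to\infty$, with $a>0$ and $2<p<3$.
\end{itemize}
Take independent types $X_i$ with law $\mu$, a sequence $\delta_n\to0$,
and $a_{ij}=(1+\delta_n)\kappa(X_i,X_j)/n$ for $i\ne j$.

In case (II), let $z_1>z_2>\cdots$ be the points of a Poisson process
with mean $(a/x)^p$ on $(x,\infty)$. Let $\Lambda$ be the limit, as
$x\downarrow0$, of $\sum_jz_j^2\ind_{\{z_j>x\}}$ minus its mean, and put
$\nu=\|z\|_3$. In case (I), put $z=0$, $\Lambda=0$, and
$\nu=(\int\phi^3\,\dd\mu)^{1/3}$.

\begin{corollary}[Independent types in the window]\label{cor:window}
Suppose that $n^{1-2/p}\delta_n\to t\in\R$. Then
\eqref{eq:window-limit} and Theorem~\ref{thm:distances} hold, the limits
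being mixed over the parameters $c=z/\nu$ and $\alpha=(t+\Lambda)/\nu^2$.
Jointly with these limits, $n^{1-2/p}\sigma^2\Rightarrow\nu^2$ and
\[
 n^{-(1-1/p)}(|\cC_k|)_k\Rightarrow
 \frac{\int\phi\,\dd\mu}{\nu}\,(\zeta_k)_k\quad\hbox{in }\ell^2.
\]
\end{corollary}

Thus sizes have order $n^{1-1/p}$ and distances have order $n^{1-2/p}$.
Above the window, let $\rho_n$ be the maximal solution of
$\rho_n=1-\exp\{-(1+\delta_n)T_\kappa\rho_n\}$, and write
$\mathcal L_n(f)=\sum_{i\in\cC_1}f(X_i)$.

\begin{corollary}[Independent types above the window]\label{cor:clt}
Suppose that $n^{1-2/p}\delta_n\to+\infty$. For a single standard normal
variable $Z$, and jointly for finitely many $f\in L^2(\mu)$,
\begin{equation}
 \sqrt{\frac{\delta_n}n}\Bigl(\mathcal L_n(f)-n\int f\rho_n\,\dd\mu\Bigr)
 \Rightarrow\frac{\sqrt{p-1}}{p-2}\,Z\int f\phi\,\dd\mu.
 \label{eq:iid-clt}
\end{equation}
\end{corollary}

The proof attributes the fraction $2^{p-2}-1$ of the variance to the edges
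and the fraction $2-2^{p-2}$ to the types. Type sampling therefore
contributes only in the heavy tailed case.

\begin{example}[Heavy tails and infinite rank]
Let $\mathcal S=[1,\infty)$, $\mu((x,\infty))=x^{-p}$ with $2<p<3$, and
$\kappa(x,y)=k(x\vee y)(x\wedge y)^s$ with $0\le s<1$, where $k$ is chosen
so that $\|T_\kappa\|=1$. This kernel has infinite rank and lies in $L^2$
but not in $L^3$. Since $\kappa(x,y)\le kxy$, dominated convergence gives
$\phi(x)/x\to k\int y^s\phi(y)\,\mu(\dd y)$. Both corollaries apply, in
case (II).
\end{example}

\section{Exploration and reduction to rank one}\label{sec:exploration}

Assumption~\ref{ass:gap} is in force from now on. We construct an
exploration whose clock is the Perron coordinate of the pressure on the
vertices. We then bound all other coordinates of the pressure at once.

\subsection{The simultaneous exploration}

Give the vertices independent unit exponential thresholds $\xi_i$. The
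state consists of a number $y(t)\ge0$ and a vector $r(t)\in[0,1]^n$, both
initially zero. Here $r_i$ is the processed fraction of vertex $i$.
Define
\[
 h=y\psi+Ar,\qquad \chi_i=\ind_{\{\xi_i\le h_i\}},\qquad
 q=\chi-r,\qquad Q=\lambda\ip\psi q.
\]
We call $h$ the pressure and $D_t=\{i:\chi_i(t)=1\}$ the discovered set.
The state evolves by
\begin{equation}
 (\dot y,\dot r)=(1,0)\quad\hbox{if }q=0,\qquad
 (\dot y,\dot r)=(0,q/Q)\quad\hbox{if }q\ne0.
 \label{eq:dynamics}
\end{equation}
The process is idle in the first case and busy in the second. If
$\psi_i=0$, then $a_{ij}=0$ whenever $\psi_j>0$, so $i$ is never
discovered. Thus $Q>0$ at busy times. Between discoveries $q$ moves
towards zero along a straight line, with $\dot Q=-1$, so the process is
well defined. Ratios with denominator $Q$ are read as zero at idle times.

Put $g=Ph$ and $w=PAq$. Since $Aq=Q\psi+w$,
\begin{equation}
 \dot h=\psi+w/Q,\qquad h(t)=t\psi+g(t),\qquad
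 W_n(t):=\lambda\ip\psi{\chi(t)}-t=Q(t)-y(t).
 \label{eq:basic}
\end{equation}
Hence $y(t)=-\inf_{s\le t}W_n(s)$, and the busy periods are the
excursions of $W_n$ above its infimum. A busy period that discovers the
set $S$ has length $\lambda\psi(S)$. Let $(\mathcal F_t)$ be the
filtration of $\chi$. Let $G^*$ be the multigraph with
$\operatorname{Poisson}(a_{ij})$ edges between $i$ and $j$, whose
underlying simple graph is $G_n$.

\begin{lemma}[Coupling with the graph]\label{lem:coupling}
The exploration and $G^*$ can be coupled with the following properties.
\begin{itemize}
\item[(a)] Each busy period discovers exactly one component. At an idle
stopping time, the graph on the undiscovered set $U$ has conditional law
$G(A_U)$, where $A_U$ is the restriction of $A$.
\item[(b)] Given the exploration, the surpluses in $G^*$ are independent
Poisson variables, with means $\int\ip q{Aq}Q^{-1}\,\dd t$ taken over the
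busy periods.
\item[(c)] For a stopping time $\tau$, the probability that a multiple
edge meets $D_\tau$ is at most $\E b(D_\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent the edges between $i$ and $j$ by a Poisson process of intensity
$a_{ij}$ on a unit square with axes labelled $i$ and $j$. Give vertex $i$
a clock of rate $\psi_i$ in the variable $y$. Run \eqref{eq:dynamics},
revealing a point when $r_i$ reaches its $i$ coordinate or $r_j$ reaches
its $j$ coordinate. Declare a vertex discovered when its clock rings or
an incident edge is revealed. Then (a) holds.

An undiscovered vertex $i$ has $r_i=0$, so it is discovered at rate
$\psi_i\dot y+(A\dot r)_i=\dot h_i$. These are the rates of the threshold
construction, so the two constructions have the same law and may be
identified. Points joining two discovered vertices are the surplus edges.
They are revealed at rate $\sum_{i,j}a_{ij}\dot r_iq_j$ and do not affect
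the dynamics, which gives (b). Finally, the square of a pair is untouched
when the first of its vertices is discovered, and it contains two or more
points with probability at most $a_{ij}^2$. This gives (c).
\end{proof}

\subsection{Martingale identities}

Put $m_i(x)=\ind_{\{\xi_i\le x\}}-x\wedge\xi_i$ and
\[
 M_i(t)=m_i(h_i(t))=\chi_i(t)-\int_0^t(1-\chi_i)\,\dd h_i.
\]
The $M_i$ are martingales without common jumps, and $M_i$ has quadratic
variation $\chi_i$. Also,
\begin{equation}
 \chi=M+h-(h-\xi)_+,\qquad 0\le(h-\xi)_+\le\chi h.
 \label{eq:chi}
\end{equation}
The next lemma compares the random pressure with a deterministic one.

\begin{lemma}[Change of pressure]\label{lem:martingale}
Let $\tau$ be a bounded stopping time. Let $x\in[0,\infty)^n$ and the
Euclidean vectors $z_1,\ldots,z_n$ be deterministic, and put
$p_i=\Pp(\chi_i(\tau)\ne\ind_{\{\xi_i\le x_i\}})$. Then
\begin{gather}
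 \E\sup_{t\le\tau}\Bigl\|\sum_iz_iM_i(t)\Bigr\|^2
 \le4\sum_i\|z_i\|^2\,\Pp(i\in D_\tau),\label{eq:doob}\\
 \E\Bigl\|\sum_iz_i\{M_i(\tau)-m_i(x_i)\}\Bigr\|^2=\sum_i\|z_i\|^2p_i,
 \qquad p_i\le2\,\E\bigl(1\wedge|h_i(\tau)-x_i|\bigr).\label{eq:change}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is Doob's inequality. Write $h_i=h_i(\tau)$ and
\[
 M_i(\tau)-m_i(x_i)=\int_0^\tau\ind_{\{h_i(t)>x_i\}}\,\dd M_i(t)
 -\{m_i(h_i\vee x_i)-m_i(h_i)\}.
\]
The integrals are orthogonal and have second moments
$\Pp(x_i<\xi_i\le h_i)$. Given $\mathcal F_\tau$, the variables
$\xi_i-h_i$, $i\notin D_\tau$, are independent unit exponentials. The
terms in braces are therefore conditionally independent and centered,
with second moments $\Pp(h_i<\xi_i\le x_i)$. This proves the identity.
The last probability is at most $\E(1\wedge(x_i-h_i)_+)$. By
compensation,
$\Pp(x_i<\xi_i\le h_i)\le\E(1\wedge(h_i-x_i)_+)+\Pp(h_i>x_i+1)$, and the
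bound on $p_i$ follows.
\end{proof}

\subsection{The energy estimate}

To treat both regimes together, let $\sigma\to0$ and $\theta\ge1/\sigma$
be any positive sequences such that
\begin{equation}
 \sum_i\psi_i^2(1\wedge\theta\psi_i)=O(\sigma^2),\qquad
 \sup_{\|z\|\le\theta\sigma}\sum_ib_i\bigl(1\wedge(\theta\psi_i+|z_i|)\bigr)\to0.
 \label{eq:scales}
\end{equation}
For $R\ge1$, the first condition gives
$\sum_{\theta\psi_i\le R}\psi_i^3\le CR\sigma^2/\theta$ and
$\sum_{\theta\psi_i\le R}\psi_i^4\le CR^2\sigma^2/\theta^2$. Hence, for
$s\in\R$ and $z\in\R^n$,
\begin{equation}
 \sum_i\psi_i^2\bigl(1\wedge|s\psi_i+z_i|\bigr)
 \le\sum_{\theta\psi_i>R}\psi_i^2
 +CR\sigma^2\Bigl(\frac{|s|}\theta+\frac{\|z\|}{\theta\sigma}\Bigr).
 \label{eq:weighted}
\end{equation}
Define $Y(t)=\sum_i\psi_i(t\psi_i-\xi_i)_+$, a sum of independent terms.

\begin{proposition}[Reduction to the Perron direction]\label{prop:reduction}
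Assume \eqref{eq:scales}. Fix $K\ge1$, and put $T=K\theta$ and
$\tau=T\wedge\inf\{t:\|g(t)\|\ge\theta\sigma\}$. Then
\begin{equation}
 \Pp(\tau=T)\to1,\qquad \E b(D_\tau)\to0,\qquad
 \E\psi^2(D_\tau)=O(\sigma^2).
 \label{eq:stopped}
\end{equation}
For deterministic $f$ with $\|f\|\le1$, uniformly for $t\le T$,
\begin{gather}
 \|g(t)\|+\|w(t)\|+\Bigl(\int_0^t\frac{\|w\|^2}Q\,\dd s\Bigr)^{1/2}
 =\op(1+\sigma t),\label{eq:transverse}\\
 \|h(t)\wedge\xi-t\psi\|+|\ip f{\chi(t)}-t\ip f\psi|=\Op(1+\sigma t),
 \label{eq:profile}\\
 W_n(t)=\eps t+\lambda\ip\psi{M(t)}-\lambda Y(t)+\op(\sigma+\sigma^2t).
 \label{eq:walk}
\end{gather}
\end{proposition}

\begin{proof}
\noindent Step 1: The discovered set.
Since $g$ is continuous, $\|g(\tau)\|\le\theta\sigma$. By
\eqref{eq:change} with $x=0$, we have
$\Pp(i\in D_\tau)\le2\E(1\wedge h_i(\tau))$. The two expectation bounds
in \eqref{eq:stopped} follow from \eqref{eq:scales} and from
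\eqref{eq:weighted} with $R=1$. Put
\[
 \eta=(\E b(D_\tau))^{1/2},\qquad
 \bar b=b(D_\tau)^{1/2}=\Op(\eta),\qquad
 \bar\psi=\psi^2(D_\tau)^{1/2}=\Op(\sigma).
\]
The pathwise bounds below are used on the event $\bar b\le\gamma/2$, whose
probability tends to one.

\step{Step 2: Dissipation in the queue.}
We have $\dd\chi=\dd M+(1-\chi)\dot h\,\dd t$ and $PA\psi=0$. Therefore
\eqref{eq:dynamics} and \eqref{eq:basic} give
\[
 \dd w=PA\,\dd M+\frac{(A-I)w-PA(\chi w)}Q\,\dd t-PA(\chi\psi)\,\dd t.
\]
The factor $1/Q$ is unbounded, but it multiplies a dissipative term. By
the spectral gap and \eqref{eq:rows},
\[
 \ip w{(A-I)w-PA(\chi w)}\le-(\gamma-\bar b)\|w\|^2\le-\tfrac\gamma2\|w\|^2.
\]
The function $\Phi(x)=(\eta^2+\|x\|^2)^{1/2}$ has gradient of norm at
most one and Hessian of norm at most $1/\eta$. The discovery of $i$
changes $w$ by a vector of squared norm at most $b_i$, and
$\|A(\chi\psi)\|\le\bar b\bar\psi$. The change of variables formula thus
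yields, for $t\le\tau$,
\begin{equation}
 \Phi(w(t))+\frac\gamma2\int_0^t\frac{\|w\|^2}{Q\,\Phi(w)}\,\dd s
 \le\eta+\int_0^t\ip{\nabla\Phi(w(s-))}{A\,\dd M(s)}
 +\frac{\bar b^2}{2\eta}+t\bar b\bar\psi.
 \label{eq:energy}
\end{equation}
The stochastic integral has quadratic variation at most $b(D_\tau)$, so
its supremum is $\Op(\eta)$. The right side of \eqref{eq:energy} is
therefore $\op(1+\sigma t)$ uniformly. This bounds the last two terms of
\eqref{eq:transverse} for $t\le\tau$.

\step{Step 3: The pressure.}
Since $g=PAr=PA\chi-w$, equation \eqref{eq:chi} gives
\[
 (I-A)g=PAM-PA(h-\xi)_+-w.
\]
Consequently,
$\gamma\|g\|\le\|AM\|+\bar b(t\bar\psi+\|g\|)+\|w\|$. By
\eqref{eq:doob}, $\sup_{t\le\tau}\|AM(t)\|=\Op(\eta)$. Hence
$\|g(t)\|=\op(1+\sigma t)$ uniformly for $t\le\tau$. As
$1+\sigma T\le(K+1)\theta\sigma$, this forces $\tau=T$ with probability
tending to one. We have proved \eqref{eq:stopped} and
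\eqref{eq:transverse}.

\step{Step 4: Linear observations.}
We have $\|h\wedge\xi-t\psi\|\le\|g\|+\|\chi h\|\le2\|g\|+t\bar\psi$, and
$\sup_{t\le\tau}|\ip f{M(t)}|=\Op(1)$ by \eqref{eq:doob}. Since
$\chi=M+h\wedge\xi$, this gives \eqref{eq:profile}. Next,
\eqref{eq:basic} and \eqref{eq:chi} give
\[
 W_n(t)=\eps t+\lambda\ip\psi M-\lambda\ip\psi{(h-\xi)_+}.
\]
The vectors $(h-\xi)_+$ and $(t\psi-\xi)_+$ differ by at most $|g|$ entry
by entry. Both vanish outside $S=D_T\cup\{i:\xi_i\le T\psi_i\}$, and
$\psi^2(S)=\Op(\sigma^2)$. Their inner products with $\psi$ thus differ
by $\Op(\sigma)\|g\|$, which proves \eqref{eq:walk}.
\end{proof}

The last lemma of this section controls the components that the
exploration has not reached.

\begin{lemma}[The unexplored graph]\label{lem:unexplored}
Let $S\subset[n]$ satisfy $b(S)\to0$, and put $U=[n]\setminus S$. Then
$\|A_U\|\le\lambda-(1-o(1))\psi^2(S)$. If $\|A_U\|<1$, the components of
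$G(A_U)$ satisfy $\E\sum_{\cC}f(\cC)^2\le\|f\|^2/(1-\|A_U\|)$.
\end{lemma}

\begin{proof}
Choose a unit vector $x\ge0$ supported on $U$ with
$\ip x{Ax}=\|A_U\|$, and put $E=\lambda-\|A_U\|$. The gap gives
$\|Px\|^2\le2E/\gamma$ for large $n$. Apply the Cauchy--Schwarz
inequality for the nonnegative form $\lambda I-A$ to the orthogonal
vectors $x$ and $\psi\ind_S$. It gives
$\ip x{A(\psi\ind_S)}\le(E\lambda\psi^2(S))^{1/2}$. On the other hand,
\eqref{eq:rows} gives
\[
 \ip x{A(\psi\ind_S)}\ge\lambda\ip x\psi\psi^2(S)
 -\|Px\|\,b(S)^{1/2}\psi^2(S)^{1/2}.
\]
Thus $\ip x\psi^2\psi^2(S)\le(1+o(1))E$. If $E\le\psi^2(S)$, then
$E\to0$ and $\ip x\psi^2=1-\|Px\|^2\to1$. This proves the first
assertion. For the second, counting paths bounds the probability that $i$
and $j$ are connected by $((I-A_U)^{-1})_{ij}$.
\end{proof}

\section{Proofs for the critical window}\label{sec:window}

In this section Assumption~\ref{ass:window} holds, $\sigma=\|\psi\|_3$,
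and $\theta=1/\sigma$. By \eqref{eq:rows} and \eqref{eq:spread},
$\sigma\to0$. The two sums in \eqref{eq:scales} are at most $\sigma^2$
and $2\|b\|_{3/2}$, the latter by H\"older's inequality. Hence
Proposition~\ref{prop:reduction} applies for every $K$.

\subsection{The walk and its excursions}

\begin{lemma}[Limit of the walk]\label{lem:walk}
In the Skorokhod space, $(\sigma^{-1}W_n(u/\sigma))_{u\ge0}\Rightarrow W$.
For every $N$,
\begin{equation}
 \lim_{K\to\infty}\limsup_n\Pp\bigl(\psi^2(D_{K/\sigma})\le N\sigma^2\bigr)=0.
 \label{eq:depletion}
\end{equation}
\end{lemma}

\begin{proof}
Put $c_{n,i}=\psi_i/\sigma$. Then $\sum_ic_{n,i}^3=1$ and
$\sum_ic_{n,i}^2|z_i|\le\|z\|$ for every vector $z$. Fix $K$, and for
$u\le K$ write $\tau_u=\tau\wedge(u/\sigma)$. By \eqref{eq:stopped},
\eqref{eq:transverse}, and bounded convergence,
\begin{equation}
 \E\sum_ic_{n,i}^2|h_i(\tau_u)-uc_{n,i}|
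 \le\E\|g(\tau_u)\|+K\Pp(\tau<T)\to0.
 \label{eq:pressure-L1}
\end{equation}
By \eqref{eq:walk}, it suffices to find the limit of
$\alpha u+\sum_iV_i(u)$, where
\[
 V_i(u)=c_{n,i}\{M_i(\tau_u)-(uc_{n,i}-\xi_i)_+\}.
\]
Choose $J_n\to\infty$ so slowly that $\sum_{i>J_n}c_{n,i}^3\to\beta$,
and fix $J$. We split the sum into three ranges.

For $i\le J$, we have
$V_i(u)=c_{n,i}\{\chi_i(u/\sigma)-uc_{n,i}\}+\op(1)$ and
$h_i(u/\sigma)=uc_i+\op(1)$ uniformly. These terms converge to the first
$J$ terms of the series in \eqref{eq:W}, whose jump times are distinct.

For $J<i\le J_n$, put $\epsilon_J=\sum_{j>J}c_j^3$. By
Lemma~\ref{lem:martingale} and \eqref{eq:pressure-L1}, the supremum of
the martingale part has second moment at most $8K\epsilon_J+o(1)$. The
other part is monotone, with mean at most $K^2\epsilon_J+o(1)$ in
absolute value. Both are negligible as $J\to\infty$, as is the tail of
the series in \eqref{eq:W}.

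For $i>J_n$, we have $c_{n,i}\le J_n^{-1/3}\to0$. The variable
$(x-\xi_i)_+$ has mean $F(x)$ and second moment at most $x^3$. Hence
$\sum_{i>J_n}c_{n,i}(uc_{n,i}-\xi_i)_+\to\beta u^2/2$ in probability,
uniformly by monotonicity. The martingale part has vanishing jumps. By
\eqref{eq:pressure-L1}, its predictable variation satisfies
\[
 \sum_{i>J_n}c_{n,i}^2\{h_i(\tau_u)\wedge\xi_i\}
 =\sum_{i>J_n}c_{n,i}^2\{uc_{n,i}-(uc_{n,i}-\xi_i)_+\}+\op(1)
 =\beta u+\op(1).
\]
The martingale central limit theorem \cite[Theorem~7.1.4]{EK} gives the
limit $\sqrt\beta B$. For fixed $u$, \eqref{eq:change} and
\eqref{eq:pressure-L1} show that this martingale differs by $\op(1)$ from
$\sum_{i>J_n}c_{n,i}m_i(uc_{n,i})$, which is independent of
$\xi_1,\ldots,\xi_J$. The limit $B$ is therefore independent of the first
range. Letting $J\to\infty$ proves the convergence to $W$.

Finally, $\sum_{i>J_n}c_{n,i}^2M_i(\tau)=\op(1)$ by \eqref{eq:doob}. Thus
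$\sigma^{-2}\psi^2(D_{K/\sigma})$ is at least
$\beta K+\sum_{j\le J}c_j^2\ind_{\{\xi_j\le Kc_j\}}+\op(1)$. Since
$\beta>0$ or $\sum_jc_j^2=\infty$, this proves \eqref{eq:depletion}.
\end{proof}

We need some path properties of the kind established in \cite{AL}, and
include a short proof.

\begin{lemma}[Excursions of the limit]\label{lem:excursions}
Almost surely, $W(u)\to-\infty$ and the excursion intervals cover
Lebesgue almost all of $[0,\infty)$. For each such interval $(l,l')$, the
function $W-\underline W$ is bounded away from zero on compact subsets,
and $\underline W(u)>\underline W(l)>\underline W(u')$ whenever $u<l$ and
$u'>l'$.
\end{lemma}

\begin{proof}
Extend each $\ind_{\{\xi_j\le c_ju\}}$ to a Poisson process of rate
$c_j$, and drop the parabolic term in \eqref{eq:W}. This gives a L\'evy
process $L$ such that $W-L$ is nonincreasing. Extending only the terms
with $j>J$ and using the strong law shows that $W(u)/u\to-\infty$. The
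process $L$ has unbounded variation, so it takes negative values
arbitrarily soon after time zero \cite{Rogozin}. By time reversal,
$W(u)>\underline W(u)$ almost surely for each fixed $u>0$. Fubini's
theorem and right continuity give the covering property.

Fix a rational $u>0$, and let $l'$ be the increasing limit of the first
times after $u$ at which $W\le\underline W(u)+1/k$. As $W$ has no
negative jumps, these times announce $l'$. Hence $L$, and with it $W$, is
almost surely continuous at $l'$. So $l'$ is the end of the excursion
containing $u$, and $W-\underline W$ is bounded away from zero on compact
subsets of $[u,l')$. The strong Markov property of $L$ shows that
$\underline W$ decreases immediately after $l'$. Thus distinct excursions
have distinct levels. Every interval $(u,l)$ meets another excursion, and
the remaining inequality follows.
\end{proof}

\subsection{Sizes and surpluses}

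\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $t_K$ be the first idle time after $K/\sigma$, and let
$U=[n]\setminus D_{t_K}$.

\step{Step 1: The explored components.}
Realize the convergence of Lemma~\ref{lem:walk} almost surely. The
rescaled processes $y$ and $Q$ then converge to $-\underline W$ and
$W-\underline W$. By Lemma~\ref{lem:excursions}, each compact subset of
an excursion interval eventually lies in one rescaled busy period. Since
$y$ is constant on that period, the strict inequalities in the lemma
force its endpoints to converge to those of the excursion. In particular,
$\sigma t_K$ converges to the end of the excursion containing $K$. The
excursions fill the interval up to that time. Therefore the ordered
masses $\sigma\psi(\cC)$, $\cC\subset D_{t_K}$, converge in $\ell^1$ to
the ordered lengths of the excursions starting before $K$.

\step{Step 2: The remaining components.}
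By Lemma~\ref{lem:unexplored} and \eqref{eq:depletion}, for every $N$,
\begin{equation}
 \lim_{K\to\infty}\limsup_n\Pp(\|A_U\|>1-N\sigma^2)=0.
 \label{eq:dual-window}
\end{equation}
Off this event, the conditional mean of
$\sigma^2\sum_{\cC\subset U}f(\cC)^2$ is at most $\|f\|^2/N$. Taking
$f=\psi$ proves that the ordered masses $\sigma\psi(\cC)$ of all
components converge in law in $\ell^2$ to $(\zeta_k)$.

The same bound for $Pf$ handles the components in $U$ in
\eqref{eq:window-types}. For the components in $D_{t_K}$, apply
\eqref{eq:profile} to $Pf$ and to $|Pf|$. It gives
$\max_{\cC}\sigma|(Pf)(\cC)|=\op(1)$ and
$\sum_{\cC}\sigma|(Pf)(\cC)|=\Op(1)$. This proves
\eqref{eq:window-types}. For the constant vector $f_i=n^{-1/2}$, together
with \eqref{eq:spread}, it yields
$\sum_{\cC}\{\mathfrak m(\cC)-\sigma\psi(\cC)\}^2=\op(1)$. The first
limit in \eqref{eq:window-limit} follows.

\step{Step 3: The surpluses.}
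By Lemma~\ref{lem:coupling}(c), we may work with $G^*$. The rate in
Lemma~\ref{lem:coupling}(b) equals $Q/\lambda+\ip qw/Q$. By Step~1, the
integral of $Q/\lambda$ over a busy period converges to the area of the
corresponding excursion. It remains to show that the integral of
$\ip qw/Q$ is $\op(1)$, uniformly over busy periods ending before $T$.

Let $\mathsf B=(I-A)^{-1}PA$, the inverse being taken on $\psi^\perp$.
This matrix is symmetric, $\mathsf B(A-I)=-PA$, and
$\|\mathsf Bq\|\le\|w\|/\gamma$. Also
$\mathsf B=PA+PA(I-A)^{-1}PA$, so that
$|\mathsf B_{ii}|\le\lambda\psi_i^2+b_i/\gamma\le Cb_i$. During a busy
period,
\[
 \dd q=\dd M+(A-I)q\,Q^{-1}\dd t-\chi\dot h\,\dd t.
\]
The form $\ip q{\mathsf Bq}$ vanishes just before the period of a
component $\cC$ and at its end. Integrating its differential over the
closed period gives
\[
 \int\frac{\ip qw}Q\,\dd t=\int\ip{\mathsf Bq(t-)}{\dd M}
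 +\frac12\sum_{i\in\cC}\mathsf B_{ii}
 -\int\ip{\mathsf Bq}{\chi\psi+\chi w/Q}\,\dd t.
\]
The sum is $O(b(D_T))=\op(1)$. The last integral is at most
$\gamma^{-1}\int_0^T\{\|w\|\psi^2(D_T)^{1/2}+\|w\|^2/Q\}\,\dd t$ in
absolute value. Since $\dot h_i\le\sigma+\|w\|/Q$, the martingale has
predictable variation at most
$\gamma^{-2}\int_0^T\|w\|^2(\sigma+\|w\|/Q)\,\dd t$. Both bounds are
$\op(1)$ by \eqref{eq:transverse}, because $\sigma T=K$. Lenglart's
inequality completes the proof.
\end{proof}

\subsection{Distances}

We first compute the rate at which additional edges would join the
explored components.

\begin{lemma}[Merging rates]\label{lem:rates}
For fixed $K$, uniformly for $s,t\le K/\sigma$,
\[
 \|A\chi(t)-t\psi\|=\Op(1),\qquad
 \sigma^2\{\ip{\chi(s)}{A\chi(t)}-st\}=\op(1).
\]
\end{lemma}

\begin{proof}
Write $\chi=M+h\wedge\xi$. The first estimate follows from
\eqref{eq:profile} and $\sup_t\|AM(t)\|=\op(1)$. The same bounds give
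$\ip{\chi(s)}{A\chi(t)}=st+\ip{M(s)}{AM(t)}+\Op(1/\sigma)$. Since $A$ has
zero diagonal, for $s\le t$,
\[
 \ip{M(s)}{AM(t)}=2\int_0^s\ip{AM(u-)}{\dd M(u)}+\int_s^t\ip{AM(s)}{\dd M(u)}.
\]
Each $M_i$ jumps at most once. For deterministic $s$ and $t$, the right
side stopped at $\tau$ therefore has second moment at most
$4\sum_i\E\sup_{u\le\tau}(AM(u))_i^2\le16\,\E b(D_\tau)\to0$. This proves
the second estimate for fixed $\sigma s$ and $\sigma t$. It is uniform
because $\ip{\chi(s)}{A\chi(t)}$ increases in both variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distances}]
Give $[0,\infty)$ the complete metric $|\log(1+x)-\log(1+x')|$. For each
$\eta>0$ we construct random measures that converge in law and that, for
large $n$, are within distance $\eta$ of $\Xi_n$ with probability at
least $1-\eta$. The laws of $\Xi_n$ then form a Cauchy sequence in the
Prokhorov metric, so they converge. Two matrix sequences with the same
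parameters can be interlaced into a third, so their limits agree. The
construction uses three large constants $L,K,J$, chosen in this order.

\step{Step 1: Counting red edges.}
Colour each edge of $G^*$ red with probability $L\sigma^2$, and blue
otherwise. Consider a path with $x/\sigma^2$ edges. By Chebyshev's
inequality, its number of red edges divided by $L$ differs from $x$ by
more than $L^{-1/4}(1+x)$ with probability at most $L^{-1/2}$. In a
component of surplus $k$, at most $2^k$ simple paths join two given
vertices, since their edge sets differ by elements of the cycle space.
By the proof of Theorem~\ref{thm:window}, the number of components with
$\mathfrak m(\cC)$ above a fixed level is tight, and so are their
surpluses in $G^*$. For large $L$, we may therefore replace each entry of
$\mathfrak d(\cC)$ by the \emph{red distance}, defined as $1/L$ times the
least number of red edges on a connecting path.

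\step{Step 2: The large blue components.}
The blue and red multigraphs are independent, with matrices
$(1-L\sigma^2)A$ and $L\sigma^2A$. The blue matrix satisfies our
assumptions with the same $\psi$ and with $\alpha-L$ in place of
$\alpha$. Explore the blue graph up to time $t_K$, and put $D=D_{t_K}$
and $U=[n]\setminus D$. Let $S_1,\ldots,S_J$ be the blue components in
$D$ with the largest values of $\psi(S_k)$, and let $S_0$ be the rest of
$D$. By the $\ell^1$ convergence proved above, $\sigma\psi(S_0)$ and
$\mathfrak m(S_0)$ tend to zero in probability as $n\to\infty$ and then
$J\to\infty$.

Each $S_k$ is discovered during at most $J+1$ time intervals.
Lemma~\ref{lem:rates} thus gives, for $0\le k,l\le J$,
\begin{equation}
 \sigma\|A\ind_{S_k}-\psi(S_k)\psi\|=\op(1),\qquad
 \sigma^2\ip{\ind_{S_k}}{A\ind_{S_l}}=\sigma^2\psi(S_k)\psi(S_l)+\op(1).
 \label{eq:blue-rates}
\end{equation}
For large $J$, with probability close to one, no red edge inside $D$
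meets $S_0$. We work on this event.

Join $k,l\in[J]$ if a red edge joins $S_k$ to $S_l$. To each component of
this graph on $[J]$ associate one atom. Its first coordinate is the sum
of the $\mathfrak m(S_k)$ over the component. Its second is the array of
graph distances, divided by $L$, between $\ell$ indices sampled with
weights $\mathfrak m(S_k)$. Call the resulting measure $\Xi_n'$. The
weights converge jointly in law, and by \eqref{eq:blue-rates} the
conditionally independent edges have probabilities
$1-\exp\{-L\mathfrak m(S_k)\mathfrak m(S_l)\}+\op(1)$. Hence $\Xi_n'$
converges in law.

\step{Step 3: Paths through the unexplored set.}
Let $H_1,H_2,\ldots$ be the components of the restriction of $G^*$ to
$D$. Each is contained in $S_0$ or is a union of some of
$S_1,\ldots,S_J$. Condition on the blue exploration and the red edges
inside $D$, and contract each $H_a$ to a point. The remaining edges are
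independent Poisson variables. Their means are $A_U$ inside $U$ and
$V_{ia}=L\sigma^2(A\ind_{H_a})_i$ between $i\in U$ and $H_a$.

By \eqref{eq:dual-window} for the blue matrix, for any prescribed $N$ and
all large $K$, we have $\|A_U\|\le1-N\sigma^2$ with probability close to
one. Put $\mathsf R=(I-A_U)^{-1}$ and $\Pi=V^{\mathsf T}\mathsf RV$.
Nonnegativity gives
$\sum_{H_a\subset S_0}\|A\ind_{H_a}\|^2\le\|A\ind_{S_0}\|^2$, so
\eqref{eq:blue-rates} yields
\begin{equation}
 \operatorname{tr}\Pi\le\frac{L^2\sigma^2}N\sum_a\|A\ind_{H_a}\|^2
 \le\frac{L^2}N\Bigl\{\sigma^2\sum_{\cC}\psi(\cC)^2
      +\sigma^2\psi(S_0)^2+\op(1)\Bigr\}.
 \label{eq:trace}
\end{equation}
The first term in braces is tight by Theorem~\ref{thm:window} and does
not depend on $K$ or $J$. We can therefore make $\operatorname{tr}\Pi$
arbitrarily small in probability. The expected number of cycles through a
contracted vertex, including cycles of length two, is at most
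$\sum_{k\ge1}\operatorname{tr}\Pi^k\le\sum_{k\ge1}(\operatorname{tr}\Pi)^k$.
So with probability close to one there is no such cycle. Every simple
path between two vertices of $H_a$ then stays in $H_a$.

It remains to show that $U$ adds little mass. Let $f\in\R^U$ have all
entries $\sigma/\|\psi\|_1$, and put $x=(\mathfrak m(H_a))_a$ and
$z=V^{\mathsf T}\mathsf Rf$. Group the paths according to their visits to
contracted vertices. This bounds the conditional mean of
$\sum_{\cC}\mathfrak m(\cC)^2$ by
\[
 \ip f{\mathsf Rf}+\ip{x+z}{(I-\Pi)^{-1}(x+z)}.
\]
Here $\ip f{\mathsf Rf}\le C/N$ by \eqref{eq:spread},
$\|z\|^2\le\|\Pi\|\ip f{\mathsf Rf}$, and
$\|x\|^2\le\sum_{\cC}\mathfrak m(\cC)^2$ is tight. Hence the nonnegative
difference $\Delta=\sum_{\cC}\mathfrak m(\cC)^2-\|x\|^2$ can also be made
arbitrarily small in probability.

\step{Step 4: Matching the atoms.}
The largest $H_a$ in a component $\cC$ satisfies
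$\mathfrak m(\cC)-\mathfrak m(H_a)\le\Delta/\mathfrak m(\cC)$. Thus every
component above a fixed mass consists of one set $H_a\not\subset S_0$ and
a small remainder. With probability close to one, its sampled vertices
all lie in $H_a$. By Step~3 their red distances are then those recorded
by $\Xi_n'$. Together with Step~1, this gives the required approximation
of $\Xi_n$ by $\Xi_n'$.
\end{proof}

\section{Proofs for the barely supercritical phase}\label{sec:super}

In this section Assumption~\ref{ass:super} holds, $\theta$ is given by
\eqref{eq:theta}, and $\sigma=\sqrt\eps$. We locate the busy period of
the giant to first order and then linearize at its end.

\subsection{Scales and the fixed point equation}

Define
\[
 Z_n=v^{-1/2}\sum_i\psi_i\{\ind_{\{\xi_i\le\theta\psi_i\}}-1+e^{-\theta\psi_i}\}.
\]

\begin{lemma}[The scales]\label{lem:scales}
We have $\theta\sigma\to\infty$ and $\theta=O(\eps\sqrt n)$, and
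\eqref{eq:scales} holds. Moreover, $v\asymp\eps_*\asymp\eps$,
$Z_n\Rightarrow\Normal(0,1)$, and
\begin{gather}
 \liminf_n|\Gamma(u\theta)/\eps-1|>0\quad\hbox{for fixed }u>0,\ u\ne1,
 \label{eq:strict}\\
 \sum_i\psi_i^2\ind_{\{\xi_i\le\theta\psi_i\}}=\eps+\eps_*+\op(\eps).
 \label{eq:square-mass}
\end{gather}
\end{lemma}

\begin{proof}
The bound $F(x)\le x^2/2$ gives $\theta\ge2\eps/\|\psi\|_3^3$, so
$\theta\sigma\to\infty$. Since $F(x)/x\asymp1\wedge x$, we have
$\sum_i\psi_i^2(1\wedge\theta\psi_i)\asymp\eps$. The entries
$\psi_i\ge1/(2\sqrt n)$ carry at least three quarters of $\|\psi\|^2$.
Hence $1\wedge(\theta/\sqrt n)=O(\eps)$, that is,
$\theta=O(\eps\sqrt n)$. The second sum in \eqref{eq:scales} is at most
$\sum_{nb_i>R}b_i+R(\theta+\|z\|)/\sqrt n$, so it tends to zero by
\eqref{eq:UI}.

By \eqref{eq:Lindeberg}, there is a fixed $R$ with
$\sum_{\theta\psi_i\le R}\psi_i^2(1\wedge\theta\psi_i)\asymp\eps$. The
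quantities $v$, $\eps_*$, and $|\Gamma(u\theta)-\eps|$ have the form
$\sum_i\psi_i^2k(\theta\psi_i)$, with $k(x)$ equal respectively to
\[
 e^{-x}(1-e^{-x}),\qquad \frac{1-e^{-x}}x-e^{-x},\qquad
 \Bigl|\frac{F(ux)}{ux}-\frac{F(x)}x\Bigr|.
\]
In each case $k(x)/(1\wedge x)$ is positive and bounded, and it is
bounded away from zero on $(0,R]$. All three quantities therefore have
order $\eps$. Finally, for $j=1,2$, the bound $x^je^{-x}\le1$ gives
\[
 \sum_i\psi_i^{2+j}e^{-\theta\psi_i}(1-e^{-\theta\psi_i})
 =O(\eps/\theta^j)=o(\sigma^{2+j}).
\]
For $j=1$ this is Lyapunov's condition for $Z_n$. For $j=2$ it gives
\eqref{eq:square-mass} by Chebyshev's inequality.
\end{proof}

Combining \eqref{eq:weighted} with \eqref{eq:Lindeberg} gives a
continuity property. If $s/\theta$ and $\|z\|/(\theta\sigma)$ are
uniformly bounded random variables tending to zero in probability, then
\begin{equation}
 \E\sum_i\psi_i^2\bigl(1\wedge|s\psi_i+z_i|\bigr)=o(\eps).
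 \label{eq:continuity}
\end{equation}

\begin{lemma}[The survival vector]\label{lem:survival}
Put $x=A\rho$ and $\theta'=\ip\psi x$. Then
\begin{equation}
 n^{-1}\sum_i\rho_i\le2\eps,\qquad \|Px\|=o(\theta'\sqrt\eps),\qquad
 \Gamma(\theta')\sim\eps.
 \label{eq:survival}
\end{equation}
Consequently, $\theta'\sim\theta$.
\end{lemma}

\begin{proof}
We have $\rho\ne0$ because $\lambda>1$ \cite[Theorem~6.1]{BJR}. Also
$x-\rho=F(x)$ and $\rho^2/2\le x\rho/2\le F(x)\le x\rho$. Thus
$\frac12\sum_i\rho_i^3\le\ip\rho{(A-I)\rho}\le\eps\sum_i\rho_i^2$, and
H\"older's inequality gives the first bound. By \eqref{eq:UI}, it implies
$\ip b\rho\to0$.

Projecting the equation $x=Ax-AF(x)$ gives
\[
 (I-A)Px=-PAF(x),\qquad \eps\theta'=\lambda\ip\psi{F(x)}.
\]
Put $S=\ip{\psi^2}\rho^{1/2}$. The first equation yields
\[
 \gamma\|Px\|\le\sum_ib_i^{1/2}x_i\rho_i
 \le\ip b\rho^{1/2}(\theta'S+\|Px\|),
\]
so $\|Px\|=o(\theta'S)$ and $\theta'>0$. It follows that
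$\ip\psi{x\rho}\sim\theta'S^2$, and the second equation shows that
$S^2\asymp\eps$. Next,
$|F(x)-F(\theta'\psi)|\le|Px|(\rho+1-e^{-\theta'\psi})$ and
$\ip{\psi^2}{1-e^{-\theta'\psi}}\le2\Gamma(\theta')$. Therefore
\[
 |\Gamma(\theta')-\eps/\lambda|
 =o(\sqrt\eps)\,\{\sqrt\eps+\Gamma(\theta')^{1/2}\},
\]
which gives $\Gamma(\theta')\sim\eps$. The last claim follows from
\eqref{eq:strict} and the monotonicity of $\Gamma$.
\end{proof}

\subsection{The busy period of the giant}

Apply Proposition~\ref{prop:reduction} with $K=2$. Let $t_+$ be the first
idle time after $\theta/2$.

\begin{lemma}[Location of the giant]\label{lem:location}
We have $t_+=\theta(1+\op(1))$ and $y(t_+)=\op(\sigma)$. For
deterministic $f$ with $\|f\|\le1$,
\[
 f(\cC_1)=\ip f{\chi(t_+)}+\op(1/\sigma).
\]
Moreover, $|\cC_1|=(1+\op(1))\theta\|\psi\|_1$ and
$|\cC_2|=\Op(\sqrt n/\sigma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:doob}, $\sup_{t\le2\theta}|\ip\psi{M(t)}|=\Op(\sigma)$. Up
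to time $t_0=\sqrt{\theta/\sigma}=o(\theta)$, this supremum is
$\op(\sigma)$ by Lemma~\ref{lem:martingale} and \eqref{eq:continuity}.
Since $\eps t_0/\sigma\to\infty$, equation \eqref{eq:walk} becomes
\[
 W_n(t)=t\{\eps-\lambda Y(t)/t\}+\op(\sigma+\eps t)
 \quad\hbox{uniformly for }t\le2\theta.
\]
The function $Y(t)/t$ is nondecreasing and has mean $\Gamma(t)$. As
$\operatorname{Var}((x-\xi_i)_+)\le1\wedge x$, its variance at
$t=u\theta$ is $O(\eps/\theta^2)=o(\eps^2)$.

Fix $\eta\in(0,1/2)$. By \eqref{eq:strict}, there is $k>0$ such that,
with probability tending to one,
\[
 W_n(t)\ge k\eps t-\op(\sigma)\quad\hbox{for all }t\le(1-\eta)\theta,
 \qquad W_n((1+\eta)\theta)\le-k\eps\theta.
\]
The first bound gives $y(\theta/2)=\op(\sigma)$ and shows that
$[\eta/\sigma,(1-\eta)\theta]$ lies in one busy period. Since
$\eps\theta/\sigma\to\infty$, the second shows that this period ends
before $(1+\eta)\theta$. As $\eta$ is arbitrary, it starts at a time
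$t_-=\op(1/\sigma)$ and ends at $t_+=\theta(1+\op(1))$.

By \eqref{eq:profile}, the vertices discovered strictly before $t_-$ have
total $f$ weight $\op(1/\sigma)$. In particular there are
$\op(\sqrt n/\sigma)$ of them. Again by \eqref{eq:profile}, the long
period discovers $(1+\op(1))\theta\|\psi\|_1$ vertices.
Equations \eqref{eq:change}, \eqref{eq:continuity}, and
\eqref{eq:square-mass}, applied at $t_+\wedge\tau$, give
$\psi^2(D_{t_+})=\eps+\eps_*+\op(\eps)$. By Lemma~\ref{lem:unexplored},
the matrix of the unexplored graph has norm at most
$1-\eps_*+\op(\eps)$, so its components have size $\Op(\sqrt n/\sigma)$.
Since $\theta\sigma\to\infty$ and $\|\psi\|_1\asymp\sqrt n$, the long
period discovers $\cC_1$ with probability tending to one.
\end{proof}

\subsection{Local linearization}

We linearize around an approximate solution of the fixed point equation.
This freedom will be used for independent types.

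\begin{lemma}[Expansion at the end of the giant]\label{lem:linearization}
Let $x\in[0,\infty)^n$ be deterministic, and put $\pi=1-e^{-x}$ and
$d=A\pi-x$. Suppose that
\[
 \ip\psi x\sim\theta,\qquad \|Px\|=o(\theta\sigma),\qquad
 \|d\|\to0,\qquad \ip\psi d=O(\sigma).
\]
Then, for deterministic $f$ with $\|f\|\le1$,
\[
 f(\cC_1)-\ip f\pi=\ip f\psi\frac{\sqrt v\,Z_n+\ip\psi d}{\eps_*}+\op(1/\sigma).
\]
\end{lemma}

\begin{proof}
Evaluate all processes at $t_+\wedge\tau$, which equals $t_+$ with
probability tending to one. Put $\chi^*_i=\ind_{\{\xi_i\le x_i\}}$, and
write $h-x=s\psi+z$ with $z\perp\psi$. There are numbers $\bar\chi_i$
between $\chi_i$ and $\chi_i^*$ such that
$h\wedge\xi-x\wedge\xi=(1-\bar\chi)(h-x)$. Therefore
\begin{equation}
 \chi-\pi=N+(1-\bar\chi)(h-x),\qquad
 N_i=\chi_i^*-\pi_i+M_i-m_i(x_i).
 \label{eq:decomposition}
\end{equation}

\step{Step 1: The noise and the coefficients.}
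Let $S$ be the support of $\chi+\chi^*$. By \eqref{eq:scales} and
\eqref{eq:stopped}, $\E b(S)\to0$. By Lemma~\ref{lem:location},
\eqref{eq:change}, and \eqref{eq:continuity},
\[
 \sum_i\psi_i^2\bigl\{\Pp(\chi_i\ne\chi_i^*)
 +\Pp(\chi_i^*\ne\ind_{\{\xi_i\le\theta\psi_i\}})\bigr\}=o(\eps).
\]
The identity in \eqref{eq:change}, the independence of the thresholds,
and \eqref{eq:square-mass} now give
\[
 \|AN\|=\op(1),\qquad \ip fN=\Op(1),\qquad
 \ip\psi N=\sqrt v\,Z_n+\op(\sigma),
\]
and $\ip{\psi^2}{\bar\chi}=\eps+\eps_*+\op(\eps)$. In particular,
$\|\bar\chi\psi\|=\Op(\sigma)$.

\step{Step 2: The mass balance.}
At time $t_+$ the queue is empty, so $h=y\psi+A\chi$. Substituting
\eqref{eq:decomposition} gives the exact equation
\begin{equation}
 (I-A)(s\psi+z)=y\psi+d+AN-A(s\bar\chi\psi+\bar\chi z).
 \label{eq:balance}
\end{equation}
Its projection onto $\psi^\perp$ yields
\[
 \gamma\|z\|\le\|d\|+\|AN\|+b(S)^{1/2}(|s|\,\|\bar\chi\psi\|+\|z\|),
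\]
so $\|z\|=\op(1+\sigma|s|)$. The inner product of \eqref{eq:balance} with
$\psi$ is
\[
 s\{\lambda\ip{\psi^2}{\bar\chi}-\eps\}
 =y+\ip\psi d+\lambda\ip\psi N-\lambda\ip{\bar\chi\psi}z.
\]
The last term is $\op(\sigma+\eps|s|)$, and $y=\op(\sigma)$. Hence
\[
 s\{\eps_*+\op(\eps)\}=\sqrt v\,Z_n+\ip\psi d+\op(\sigma).
\]
Thus $s=\Op(1/\sigma)$ and $\|z\|=\op(1)$. Returning to
\eqref{eq:decomposition}, we find
$\ip f{\chi-\pi}=s\ip f\psi+\Op(1)$. Since $\sigma\to0$,
Lemma~\ref{lem:location} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Lemma~\ref{lem:survival}, the vector $x=A\rho$ satisfies the
hypotheses of Lemma~\ref{lem:linearization}, with $\pi=\rho$ and $d=0$.
This proves \eqref{eq:clt}, since $\sqrt v/\eps_*\asymp1/\sigma$. The
limit for $|\cC_1|$ is the case $f_i=n^{-1/2}$. The other assertions are
in Lemmas~\ref{lem:scales} and~\ref{lem:location}.
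\end{proof}

\section{Proofs for independently sampled types}\label{sec:iid}

We now use the setting of Subsection~\ref{sec:kernels}, with integrals
taken against $\mu$. Put $s_n=n^{1/p-1/2}$ and $A_0=A/(1+\delta_n)$. For a
function $f$, write $\hat f=n^{-1/2}(f(X_i))_{i\le n}$. In both cases
$\mu(\phi>x)=O(x^{-p})$, so
\begin{equation}
 \int\phi^2\ind_{\{\phi>x\}}=O(x^{2-p}).
 \label{eq:tail}
\end{equation}
If $\hat\phi_{(j)}$ is the $j$th largest entry of $\hat\phi$, then, in
the product topology,
\begin{equation}
 \Bigl(\frac{\|\hat\phi\|^2-1}{s_n^2},\ \frac{\|\hat\phi\|_3}{s_n},\
 \Bigl(\frac{\hat\phi_{(j)}}{s_n}\Bigr)_j\Bigr)\Rightarrow(\Lambda,\nu,z).
 \label{eq:extremes}
\end{equation}
In case (I) this follows from the strong law for $\phi^3$ and the
Marcinkiewicz--Zygmund law for $\phi^2\in L^{3/2}$. In case (II) it is
the classical joint convergence of extremes and sums with power tails;
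see \cite[Chapters~6 and~7]{Resnick}.

\subsection{The empirical Perron pair}

For bounded $f$, put $E_f=A_0\hat f-\widehat{T_\kappa f}$. For bounded $f$
and $f'$,
\begin{gather}
 \E\|E_f\|^2\le\frac1n\iint\kappa(x,y)^2f(y)^2,\label{eq:sample1}\\
 \E\Bigl|\ip{\widehat{f'}}{E_f}-\ip{\widehat{T_\kappa f'}}{\hat f}
   +\int fT_\kappa f'\Bigr|
 \le\frac Cn\Bigl(\iint\kappa(x,y)^2f'(x)^2f(y)^2\Bigr)^{1/2}.
 \label{eq:sample2}
\end{gather}
For \eqref{eq:sample1}, condition on $X_i$ in the $i$th entry. For
\eqref{eq:sample2}, apply the Hoeffding decomposition to
$n^{-2}\sum_{i\ne j}f'(X_i)\kappa(X_i,X_j)f(X_j)$. The degenerate part
and the corrections for the missing diagonal are bounded by the right
side.

\begin{lemma}[Perron value and vector]\label{lem:perron}
Assumption~\ref{ass:gap} and \eqref{eq:UI} hold almost surely. Moreover,
\[
 \|\psi-\hat\phi\|=\op(s_n),\qquad
 \lambda=(1+\delta_n)\{\|\hat\phi\|^2+\op(s_n^2)\}.
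\]
\end{lemma}

\begin{proof}
For a square integrable kernel, the spectrum of $A_0$ converges almost
surely to that of $T_\kappa$ in the $\ell^2$ matching distance
\cite[Theorem~3.1]{KG}. This gives Assumption~\ref{ass:gap}. Let $b_i'$
be the part of $b_i$ coming from entries with $\kappa>R$. If $nb_i>4R^2$
and $n$ is large, then $b_i\le2b_i'$. The strong law for $U$-statistics
gives $\sum_ib_i'\to\iint\kappa^2\ind_{\{\kappa>R\}}$, and \eqref{eq:UI}
follows.

Fix $R$, and put $m=Rn^{1/p}$, $\phi_m=\phi\ind_{\{\phi\le m\}}$, and
$\varrho=T_\kappa(\phi-\phi_m)$. By \eqref{eq:tail},
$\|\phi-\phi_m\|_{L^2}=O(s_n)$. Since
$\iint\kappa(x,y)^2\ind_{\{\phi(y)>m\}}\to0$, we have
$\|\varrho\|_{L^2}=o(s_n)$. We work on the event $\hat\phi=\hat\phi_m$,
whose complement has probability $O(R^{-p})$, and let $R\to\infty$ at the
end. On this event,
\[
 A_0\hat\phi-\hat\phi=E_{\phi_m}-\hat\varrho.
\]
Take $f=f'=\phi_m$. By dominated convergence, the right sides of
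\eqref{eq:sample1} and \eqref{eq:sample2} are $o(m^2/n)=o(s_n^2)$. Thus
$\|(A_0-I)\hat\phi\|=\op(s_n)$, and the gap gives
$\|P\hat\phi\|=\op(s_n)$. As $\|\hat\phi\|^2=1+\Op(s_n^2)$, the estimate
for $\psi$ follows.

The average $\ip{\hat\varrho}{\hat\phi_m}$ has standard deviation at most
$m\|\varrho\|_{L^2}/\sqrt n=o(s_n^2)$. Therefore \eqref{eq:sample2} gives
\[
 \ip{\hat\phi}{(A_0-I)\hat\phi}
 =\|\hat\phi\|^2-\int\phi_m^2-\int\varrho\phi_m+\op(s_n^2)
 =\|\hat\phi\|^2-1+\op(s_n^2).
\]
The last equality uses $\int\varrho\phi=1-\int\phi_m^2$ and
$\int\varrho(\phi-\phi_m)=o(s_n^2)$. The largest eigenvalue of $A_0$
differs from the Rayleigh quotient of $\hat\phi$ by
$O(\|P\hat\phi\|^2)$, which proves the estimate for $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Lemma~\ref{lem:perron} and \eqref{eq:extremes} give the joint limits
$\sigma/s_n\Rightarrow\nu$, $\eps/\sigma^2\Rightarrow(t+\Lambda)/\nu^2$,
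and, after relabelling, $\psi_j/\sigma\Rightarrow z_j/\nu$. Also
$n^{-1/2}\|\psi\|_1\to\int\phi$ in probability. In case (I), $\beta=1$.
In case (II), $z_j\sim aj^{-1/p}$ almost surely, so $\sum_jc_j^2=\infty$.
By Skorokhod's theorem, couple the type vectors for different $n$ so that
these limits, and the countably many limits used for
Assumption~\ref{ass:gap} and \eqref{eq:UI}, hold almost surely. Apply
Theorems~\ref{thm:window} and~\ref{thm:distances} conditionally on the
types, and take expectations.
\end{proof}

\subsection{The Gaussian limit}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
Write $\delta=\delta_n$. We have $s_n=o(\sqrt\delta)$, and
Lemma~\ref{lem:perron} gives $\eps=\delta(1+\op(1))$.

\step{Step 1: The survival function.}
Put $x=(1+\delta)T_\kappa\rho_n$ and $\eta=\int\phi x$. The proof of
\eqref{eq:survival} applies to the operator $(1+\delta)T_\kappa$, with
integrals in place of sums. Integrability of $\kappa^2$ takes the place
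of \eqref{eq:UI}. It gives
\begin{equation}
 \int\rho_n\le2\delta,\qquad \|x-\eta\phi\|_{L^2}=o(\eta\sqrt\delta),
 \qquad \eta^{-1}\int\phi F(\eta\phi)\sim\delta.
 \label{eq:kernel-survival}
\end{equation}
In particular, $\eta\to0$. It follows that $\delta\asymp\eta^{p-2}$ and
that, for $u>0$,
\begin{equation}
 \frac1{u\eta}\int\phi F(u\eta\phi)\sim u^{p-2}\delta,\qquad
 \int\phi^2(1-e^{-u\eta\phi})\sim(p-1)u^{p-2}\delta.
 \label{eq:regular}
\end{equation}
In case (I) this is dominated convergence. In case (II) it follows from
the tail of $\phi$ and the identity
$\int_0^\infty t^{1-p}(1-e^{-t})\,\dd t=(p-1)\int_0^\infty t^{-p}F(t)\,\dd t$.
Our hypothesis on $\delta$ now gives $n\eta^2\delta\asymp n\eta^p\to\infty$.

\step{Step 2: The empirical scales.}
Put $\theta_0=\eta\sqrt n$. Fix $u>0$, and let $k(t)$ be one of
$F(ut)/(ut)$, $1-e^{-ut}$, and $(1-u/t)_+^2$. We claim that
\begin{equation}
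 \sum_i\psi_i^2k(\theta_0\psi_i)=\int\phi^2k(\eta\phi)+\op(\delta).
 \label{eq:empirical-scales}
\end{equation}
With $\hat\phi$ in place of $\psi$, the left side is an average of
independent variables whose mean is the integral, which is $O(\delta)$.
The part with $\eta\phi\le R$ has variance
$O(R^2\delta/(n\eta^2))=o(\delta^2)$. The rest has mean
$O(R^{2-p}\delta)$ by \eqref{eq:tail}. This proves the claim for
$\hat\phi$. The function $t\sqrt{k(t)}$ is Lipschitz, so replacing
$\hat\phi$ by $\psi$ changes the square root of the sum by
$O(\|\psi-\hat\phi\|)=\op(\sqrt\delta)$. The claim follows.

By \eqref{eq:regular}, the first choice of $k$ gives
$\theta/\theta_0\to1$ in probability. The second gives
\begin{equation}
 \eps_*/\delta\to p-2,\qquad v/\delta\to(p-1)(2^{p-2}-1)
 \quad\hbox{in probability}.
 \label{eq:constants}
\end{equation}
The third bounds $\sum_{\theta_0\psi_i>2u}\psi_i^2$ by
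$Cu^{2-p}\delta+\op(\delta)$, which is the estimate needed for
\eqref{eq:Lindeberg}.

\step{Step 3: The type noise.}
We shall apply Lemma~\ref{lem:linearization} to the vector
$(x(X_i))_i=\sqrt n\,\hat x$. By \eqref{eq:kernel-survival} and
Lemma~\ref{lem:perron}, it differs from $\theta_0\psi$ by
$\op(\theta_0\sqrt\delta)$ in norm. For this vector, $\pi_i=\rho_n(X_i)$
and $d=(1+\delta)\sqrt n\,E_{\rho_n}$. Since $\int\rho_n\to0$,
\eqref{eq:sample1} gives $\|d\|=\op(1)$. Hence
$\ip\psi d=\ip{\hat\phi}d+\op(s_n)$.

Truncate $\phi$ as in Lemma~\ref{lem:perron}, and apply
\eqref{eq:sample2} with $f'=\phi_m$ and $f=\rho_n$. Using
$T_\kappa\phi_m=\phi-\varrho$ and $\|\varrho\|_{L^2}=o(s_n)$, we obtain
\[
 \ip\psi d=\frac{1+\delta}{\sqrt n}\sum_i
 \Bigl\{(\phi\rho_n)(X_i)-\int\phi\rho_n\Bigr\}+\op(s_n).
\]
Here $\rho_n$ may be replaced by $\tilde\rho=1-e^{-\eta\phi}$ with error
$\op(\sqrt\delta)$, because for every $R$
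\[
 \int\phi^2(\rho_n-\tilde\rho)^2
 \le CR^{2-p}\delta+(R/\eta)^2\|x-\eta\phi\|_{L^2}^2
 =CR^{2-p}\delta+o(\delta).
\]
By \eqref{eq:regular},
$\delta^{-1}\int\phi^2\tilde\rho^2\to(p-1)(2-2^{p-2})$, while
$(\int\phi\tilde\rho)^2\le\eta^2=o(\delta)$. The Lindeberg condition holds
because, for fixed $u>0$, \eqref{eq:tail} gives
\[
 \delta^{-1}\int\phi^2\ind_{\{\phi>u\sqrt{n\delta}\}}
 =O\bigl((n\eta^2\delta)^{1-p/2}\bigr)\to0.
\]
Thus
\begin{equation}
 \ip\psi d/\sqrt\delta\Rightarrow\Normal\bigl(0,(p-1)(2-2^{p-2})\bigr).
 \label{eq:type-noise}
\end{equation}

\step{Step 4: Combining the two noises.}
For $f\in L^2(\mu)$, we have $\|\hat f\|^2\to\int f^2$ and
$\ip{\hat f}\psi\to\int f\phi$ in probability. Couple the type vectors so
that these limits and those of Lemma~\ref{lem:perron} and Steps~2 and~3,
for rational $u$, hold almost surely. Given the types,
Assumptions~\ref{ass:gap} and~\ref{ass:super} and the hypotheses of
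Lemma~\ref{lem:linearization} are then satisfied. Applying that lemma to
$\hat f$ gives
\[
 \sqrt{\frac\delta n}\Bigl\{\mathcal L_n(f)-\sum_i(f\rho_n)(X_i)\Bigr\}
 =\frac{\int f\phi}{p-2}\cdot\frac{\sqrt v\,Z_n+\ip\psi d}{\sqrt\delta}+\op(1).
\]
The conditional law of $Z_n$ tends to $\Normal(0,1)$, so $Z_n$ is
asymptotically independent of $\ip\psi d/\sqrt\delta$. The variances in
\eqref{eq:constants} and \eqref{eq:type-noise} add up to $p-1$. Finally,
$\sum_i(f\rho_n)(X_i)-n\int f\rho_n=\Op(\sqrt n)$, which is negligible
since $\delta\to0$. This proves \eqref{eq:iid-clt}.
\end{proof}

\end{document}
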